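\documentclass[11pt,a4paper]{article}
\usepackage{amssymb,amsmath,amsthm,enumerate,times}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorema}{Theorem}
\renewcommand{\thetheorema}{\Alph{theorema}}
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{remark}[lemma]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\mcO}{\mathcal{O}}
\newcommand{\mcV}{\mathcal{V}}
\newcommand{\dd}{\,{\rm d}}
\newcommand{\ep}{\varepsilon}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\opRe}{\operatorname{Re}}
\newcommand{\opIm}{\operatorname{Im}}

\begin{document}

\title{A short proof of the Runge-type approximation theorem\\
for the 3D unsteady Stokes system}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent{\bf Abstract.}\
Higaki and Sueur proved that a smooth solution of the 3D unsteady Stokes system near a compact set, whose time-sections have connected complements, is a uniform limit of global solutions with exponentially bounded velocity and polynomially bounded pressure. We give a short proof from textbook facts. It rests on one observation: a compactly supported force which is orthogonal to the damped plane waves and to the polynomial parasitic solutions generates a compactly supported solution of the adjoint system. The approximations are finite sums of these explicit solutions, so the velocity also grows at most polynomially. We show in addition that no fixed polynomial rate is sufficient.

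\tableofcontents

\section{Introduction and statement of the main results}
\label{sec.intro}

\subsection{Runge-type theorems and the unsteady Stokes system}

Runge \cite{Run} showed that polynomials approximate every function holomorphic near a compact subset of $\C$ with connected complement. Analogous theorems were found by Walsh \cite{Wal} for harmonic functions, and by Lax \cite{Lax}, Malgrange \cite{Mal} and Browder \cite{Bro} for elliptic equations. For the heat equation, Jones \cite{Jon} discovered that the topological condition must be imposed on each time-section. His theorem was extended to further operators with constant coefficients by Kalmes \cite{Kal}. Parabolic equations with variable coefficients, and approximations which decay at infinity, were treated by Enciso, Garc\'ia-Ferrero and Peralta-Salas \cite{EGP}.

This paper concerns the 3D unsteady Stokes system
\begin{equation}\tag{S}\label{eq.S}
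\left\{
\begin{array}{l}
\partial_t v-\Delta v+\nabla q=0,\\[2pt]
\nabla\cdot v=0.
\end{array}\right.
\end{equation}
Write $\R^4_+=\R^3\times(0,\infty)$ and, for $K\subset\R^4_+$, let $K(t)=\{x\in\R^3\mid (x,t)\in K\}$. Suppose that $K$ is compact and that all the sets $\R^3\setminus K(t)$ are connected. Higaki and Sueur \cite[Theorem A]{HS} proved that the velocity of a smooth solution near $K$ can be approximated, uniformly on $K$, by the velocity of a smooth solution $(u,p)$ in $\R^4_+$ which obeys
\begin{equation}\label{growth.HS}
|u(x,t)|\le Ce^{c|x|},\qquad |p(x,t)|\le C(1+|x|)^{\rho},\qquad (x,t)\in\R^4_+,
\end{equation}
for some $C,c,\rho>0$. Their proof extends the local solution with a Bogovskii operator, discretizes the resulting force, and sweeps the poles of the Stokes kernel out of a cylinder. It then expands in time frequencies and vector spherical harmonics, and estimates the radial coefficients through modified Bessel functions.

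Cia\'s and Kalmes \cite{CK} have since given a second proof of the Runge property of \eqref{eq.S}. As they explain in their introduction, it is a consequence of a general framework for Runge pairs of square systems with constant coefficients, which also covers distributions and Whitney jets. In another direction, Higaki \cite{Hig} obtained quantitative $L^2$ approximations for the initial-boundary value problem, and this was carried over to the linearized MHD system in \cite{HS2}.

Our purpose is to give a direct proof of the theorem of \cite{HS}, including the bounds \eqref{growth.HS}. We fix in advance two families of explicit solutions of \eqref{eq.S} in $\R^4$. The first consists of the damped \emph{plane waves}
\begin{equation}\label{wave}
u=e^{-|\xi|^2t}\cos(\xi\cdot x+\theta)\,a,\qquad p=0,
\end{equation}
where $\xi\in\R^3\setminus\{0\}$, $\theta\in\R$, and $a\in\R^3$ satisfies $a\cdot\xi=0$. The second consists of the \emph{parasitic solutions} of Serrin \cite{Ser},
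\begin{equation}\label{para}
u=c(t)\nabla h(x),\qquad p=-c'(t)h(x),
\end{equation}
where we take $c\in C^\infty_c(\R)$ and $h$ a harmonic polynomial. We show by duality that these two families suffice.

Each family has one task. If a test force is orthogonal to \eqref{para}, then its Helmholtz projection has compact support, so the nonlocal character of the pressure disappears. If it is also orthogonal to \eqref{wave}, then the backward heat potential of this projection has compact support too. After that, only analyticity in $x$ and an integration by parts are needed.

\subsection{A positive result with polynomial growth}

We shall prove the following form of the theorem of Higaki and Sueur.

\begin{theorema}\label{thma}
Assume that $K\subset\R^4_+$ is compact and that $\R^3\setminus K(t)$ is connected for every $t$. Let $(v,q)$ be a smooth solution of \eqref{eq.S} in an open neighborhood $\mcO$ of $K$, and let $\ep>0$. Then some finite sum $(u,p)$ of solutions \eqref{wave} and \eqref{para} satisfies
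\begin{equation}\label{approx}
\|v-u\|_{C(K)}<\ep.
\end{equation}
In particular, $(u,p)$ is a smooth solution of \eqref{eq.S} in $\R^4$, and there are $C,\rho>0$ such that
\begin{equation}\label{growth}
|u(x,t)|+|p(x,t)|\le C(1+|x|)^\rho,\qquad (x,t)\in\R^4_+.
\end{equation}
\end{theorema}

Section \ref{sec.A} contains the proof.

\begin{remark}
\begin{enumerate}[(i)]
\item
Since $(1+|x|)^\rho\le e^{\rho|x|}$, the bound \eqref{growth} implies \eqref{growth.HS}. Thus Theorem \ref{thma} contains \cite[Theorem A]{HS}. Higaki \cite[Remark 1.3 (i)]{Hig} had already pointed out that polynomial growth could be reached, by adding to the method of \cite{HS} a splitting into a heat part and a Stokes part. Here it is read off from \eqref{wave}--\eqref{para}.

\item
The general scheme, namely duality, a compactly supported adjoint solution and unique continuation, is classical; see \cite{Mal,Lax}, and \cite{Jon,Kal} for the role of the time-sections. Lemmas \ref{lem.pressure} and \ref{lem.velocity} below are instances of Malgrange's principle that a compactly supported source which annihilates enough solutions has a compactly supported potential; see \cite[Section 7.3]{Hor}. We prove both directly. Our contribution is the choice of the two families and the reduction of the Stokes problem to these two elementary cases. No earlier Runge theorem, scalar or vectorial, is used.
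\end{enumerate}
\end{remark}

\subsection{A negative result for a fixed rate of growth}

By \cite[Theorem B]{HS}, solutions with bounded velocity and bounded pressure do not suffice for the approximation. The next statement sharpens this: the exponent in \eqref{growth} cannot be fixed in advance, for either unknown.

\begin{theorema}\label{thmb}
Let $K\subset\R^4_+$ be compact with nonempty interior, and let $\rho\ge0$. There exist a solution $(v,q)$ of the form \eqref{para} and $\ep>0$ such that $\|v-u\|_{C(K)}>\ep$ for every smooth solution $(u,p)$ of \eqref{eq.S} in $\R^4_+$ for which $(1+|x|)^{-\rho}u$ or $(1+|x|)^{-\rho}p$ is bounded.
\end{theorema}

Section \ref{sec.prelim} fixes the notation and states the classical facts that we use. Theorem \ref{thma} is proved in Section \ref{sec.A}, which ends with two by-products. Theorem \ref{thmb} is proved independently in Section \ref{sec.B}.

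\section{Preliminaries}
\label{sec.prelim}

\subsection{Notation}

\begin{itemize}
\item
$B_R$ is the open ball $\{|x|<R\}$ of $\R^3$. The operators $\nabla$ and $\Delta$ act on $x$ only, and $e^{t\Delta}$ is the heat semigroup.
\item
An integral without a stated domain is taken over $\R^4$. A field $f\in C_c^\infty(\R^4)^3$ is \emph{orthogonal} to $u$ if $\int f\cdot u=0$.
\item
The dot product on $\C^3$ is bilinear, and $\zeta^2=\zeta\cdot\zeta$. The Fourier transform in space is $\hat g(\zeta,t)=\int_{\R^3}e^{-\ii\zeta\cdot x}g(x,t)\dd x$. Apart from Fourier transforms, all functions are real-valued.
\end{itemize}

\subsection{Three classical facts}

Besides the Hahn--Banach and Riesz theorems and the standard solution formulas for the Poisson and heat equations, the proof of Theorem \ref{thma} uses the following.

\begin{enumerate}[(F1)]
\item
\emph{Legendre expansion} \cite[Chapter V]{Kel}. If $|x|>R$, the function $y\mapsto|x-y|^{-1}$ is the sum of a series of harmonic polynomials which converges uniformly on $\overline{B_R}$.
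\item
\emph{Paley--Wiener theorem} \cite[Theorem 7.3.1]{Hor}. If $\varphi\in L^1(\R^3)$ and $\hat\varphi$ extends to an entire function with $|\hat\varphi(\zeta)|\le Ce^{R|\opIm\zeta|}$ on $\C^3$, then $\varphi$ is supported in $\overline{B_R}$.
\item
\emph{Analyticity in space} \cite[Sections 2.2.3 and 2.3.3]{Eva}, \cite[Section 7.1]{Joh}. Let $U\subset\R^3$ be open and let $I$ be an open interval. If $\varphi$ is a smooth solution of $\Delta\varphi=0$ or of $\partial_t\varphi+\Delta\varphi=0$ in $U\times I$, then $\varphi(\cdot,t)$ is real analytic in $U$ for each $t\in I$. (The second equation is the heat equation with time reversed.)
\end{enumerate}

\section{Proof of Theorem \ref{thma}}
\label{sec.A}

The bound \eqref{growth} is evident for each of the solutions \eqref{wave} and \eqref{para}, so only \eqref{approx} needs a proof. There are four steps. In Section \ref{sec.dual} we pass to a dual statement about a smooth force. In Sections \ref{sec.pressure} and \ref{sec.velocity} we solve the adjoint system for this force with compact support. In Section \ref{sec.end} we test the adjoint solution against $(v,q)$.

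Fix $\chi\in C_c^\infty(\mcO)$ equal to $1$ near $K$, and extend $\chi v$ and $\chi q$ by zero to $\R^4$.

\subsection{Reduction by duality}
\label{sec.dual}

Let $\mcV$ be the vector space of finite sums of the velocities in \eqref{wave} and \eqref{para}. It is invariant under translations of $\R^4$. Let $\mu$ be a finite $\R^3$-valued Borel measure on $K$ with $\int_K u\cdot\dd\mu=0$ for all $u\in\mcV$. By the Hahn--Banach and Riesz theorems, it suffices to prove that $\int_K v\cdot\dd\mu=0$.

Set $f_\delta=\eta_\delta*\mu$, where $\eta_\delta$ is a standard mollifier on $\R^4$ supported in the ball of radius $\delta$. Then $f_\delta$ is smooth and is supported within distance $\delta$ of $K$. For every continuous field $u$ on $\R^4$,
\begin{equation}\label{moll}
\int f_\delta\cdot u=\int\eta_\delta(z)\bigg(\int_K u(\,\cdot+z)\cdot\dd\mu\bigg)\dd z.
\end{equation}
Hence $f_\delta$ is orthogonal to $\mcV$, and $\int f_\delta\cdot\chi v\to\int_K v\cdot\dd\mu$ as $\delta\to0$. It is therefore enough to show that
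\begin{equation}\label{goal}
\int f_\delta\cdot\chi v=0\qquad\text{for all sufficiently small }\delta>0.
\end{equation}

\subsection{Parasitic solutions and the adjoint pressure}
\label{sec.pressure}

\begin{lemma}\label{lem.pressure}
If $f\in C_c^\infty(\R^4)^3$ is orthogonal to the velocities in \eqref{para}, then there is $\sigma\in C_c^\infty(\R^4)$ with $\Delta\sigma=\nabla\cdot f$.
\end{lemma}

\begin{proof}
Since $c$ is arbitrary in \eqref{para}, we have for every $t$ and every harmonic polynomial $h$
\begin{equation}\label{moments}
\int_{\R^3}h(y)\,(\nabla\cdot f)(y,t)\dd y=-\int_{\R^3}\nabla h(y)\cdot f(y,t)\dd y=0.
\end{equation}
The Newtonian potential
\[
\sigma(x,t)=-\frac1{4\pi}\int_{\R^3}\frac{(\nabla\cdot f)(y,t)}{|x-y|}\dd y
\]
is smooth, solves $\Delta\sigma=\nabla\cdot f$, and vanishes for large $|t|$. If $f$ is supported in $B_R\times\R$, then (F1) and \eqref{moments} give $\sigma(x,t)=0$ for $|x|>R$.
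\end{proof}

\subsection{Plane waves and the adjoint velocity}
\label{sec.velocity}

\begin{lemma}\label{lem.velocity}
If $g\in C_c^\infty(\R^4)^3$ is divergence-free and orthogonal to the velocities in \eqref{wave}, then there is a divergence-free $w\in C_c^\infty(\R^4)^3$ with $-\partial_tw-\Delta w=g$.
\end{lemma}

\begin{proof}
Consider the entire function
\[
m(\zeta)=\int_{-\infty}^{\infty}e^{-s\zeta^2}\hat g(\zeta,s)\dd s,\qquad \zeta\in\C^3.
\]
Let $\xi\in\R^3\setminus\{0\}$. We have $\xi\cdot m(\xi)=0$ because $\nabla\cdot g=0$. We also have $a\cdot m(\xi)=0$ for every real $a\perp\xi$, by orthogonality to \eqref{wave} with $\theta=0$ and $\theta=\pi/2$. Thus $m$ vanishes on $\R^3\setminus\{0\}$, and hence on $\C^3$.

Define $w(\cdot,t)=\int_0^\infty e^{s\Delta}g(\cdot,t+s)\dd s$ for $t\in\R$. This field is smooth, divergence-free and integrable in $x$, and it solves $-\partial_tw-\Delta w=g$. Its Fourier transform extends to the entire function
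\begin{equation}\label{two}
\hat w(\zeta,t)=\int_t^\infty e^{-(s-t)\zeta^2}\hat g(\zeta,s)\dd s
=-\int_{-\infty}^t e^{(t-s)\zeta^2}\hat g(\zeta,s)\dd s,
\end{equation}
where the second equality is the identity $e^{t\zeta^2}m(\zeta)=0$. The two formulas show that $w$ vanishes for large $|t|$.

If $\opRe(\zeta^2)\ge0$, the exponential in the first integral of \eqref{two} has modulus at most $1$. If $\opRe(\zeta^2)\le0$, the same is true in the second. So, if $g$ is supported in $B_R\times\R$, then for all $\zeta\in\C^3$
\[
|\hat w(\zeta,t)|\le\int_{-\infty}^\infty|\hat g(\zeta,s)|\dd s\le\|g\|_{L^1(\R^4)}\,e^{R|\opIm\zeta|}.
\]
By (F2), $w(\cdot,t)$ is supported in $\overline{B_R}$ for every $t$.
\end{proof}

\subsection{Unique continuation and end of the proof}
\label{sec.end}

Let $\sigma$ be given by Lemma \ref{lem.pressure} for $f=f_\delta$. The field $g=f_\delta-\nabla\sigma$ is compactly supported and divergence-free. It is orthogonal to the plane waves, since $f_\delta$ is and since the plane waves are divergence-free. Lemma \ref{lem.velocity} then yields $w$ such that
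\begin{equation}\label{adjoint}
-\partial_tw-\Delta w+\nabla\sigma=f_\delta,\qquad\nabla\cdot w=0,\qquad (w,\sigma)\in C_c^\infty(\R^4)^4.
\end{equation}
Let $\Sigma$ be the support of $(\nabla\chi,\partial_t\chi)$. It is compact and disjoint from $K$.

\begin{lemma}\label{lem.UC}
If $\delta$ is sufficiently small, then $w$ and $\sigma$ vanish on $\Sigma$.
\end{lemma}

\begin{proof}
Let $(x_0,t_0)\in\Sigma$. As $K(t_0)$ is compact with connected complement, $x_0$ is joined to infinity in $\R^3\setminus K(t_0)$ by a path $\gamma$ made of a compact arc and a half-line. The closed set $\gamma\times\{t_0\}$ has positive distance from $K$. Thickening it slightly, we obtain a cylinder $U\times I\ni(x_0,t_0)$ at positive distance from $K$, where $U$ is open, connected and unbounded, and $I$ is an open interval. Finitely many such cylinders cover $\Sigma$. They do not depend on $\delta$, so $f_\delta$ vanishes on all of them when $\delta$ is small.

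In each of these cylinders, $\Delta\sigma=\nabla\cdot f_\delta=0$. For $t\in I$, the function $\sigma(\cdot,t)$ is thus analytic in $U$ by (F3), and it vanishes outside a bounded set. Hence $\sigma=0$ in $U\times I$. Now \eqref{adjoint} gives $\partial_tw+\Delta w=0$ in $U\times I$, and the same reasoning shows that $w=0$ there.
\end{proof}

We multiply \eqref{adjoint} by $\chi v$ and integrate by parts. Since $\int w\cdot\nabla(\chi q)=0$, we obtain
\[
\int f_\delta\cdot\chi v
=\int w\cdot\big\{(\partial_t-\Delta)(\chi v)+\nabla(\chi q)\big\}-\int\sigma\,\nabla\cdot(\chi v).
\]
Outside $\Sigma$ the function $\chi$ is locally constant, so both integrands on the right vanish by \eqref{eq.S}. On $\Sigma$ they vanish for small $\delta$ by Lemma \ref{lem.UC}. This proves \eqref{goal}, and with it Theorem \ref{thma}. \qed

\subsection{Discussion of the approximations}

We record two by-products, neither of which was needed above.

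\begin{itemize}
\item
\emph{Derivatives.} For any $k$, one can require $\|\partial_{x,t}^\alpha(v-u)\|_{C(K)}<\ep$ for all $|\alpha|\le k$, time derivatives included. To see this, apply the Hahn--Banach theorem to the tuples $(\partial^\alpha_{x,t}u|_K)_{|\alpha|\le k}$. The measure $\mu$ is then replaced by a distribution $\sum_{|\alpha|\le k}(-\partial_{x,t})^\alpha\mu_\alpha$, where the $\mu_\alpha$ are measures on $K$. The identity \eqref{moll} holds for smooth $u$, with the inner integral read as a duality bracket, and the rest of the proof is unchanged. See \cite{CK} for approximation in spaces of smooth functions.

\item
\emph{Compactly supported data.} The plane waves may be replaced by one heat flow $e^{t\Delta}u_0$ with $u_0\in C_c^\infty(\R^3)^3$ divergence-free. Indeed, the initial value of \eqref{wave} is $\nabla\times A$ with $A=|\xi|^{-2}\sin(\xi\cdot x+\theta)\,a\times\xi$. Take $\beta\in C_c^\infty(\R^3)$ equal to $1$ on $B_1$. The fields $\nabla\times(\beta(\cdot/n)A)$ are bounded uniformly in $n$ and equal $\nabla\times A$ on $B_n$, so their heat flows converge to \eqref{wave} uniformly on $K$. Thus the conclusion of \cite[Theorem 1.2]{EGP} for the heat equation carries over to \eqref{eq.S}, in the uniform norm, once finitely many parasitic solutions are added. For the initial-boundary value problem, a related splitting is obtained in \cite[Theorem 1.2]{Hig}.
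\end{itemize}

\section{Proof of Theorem \ref{thmb}}
\label{sec.B}

Fix an integer $n>\rho$ and a smooth function $\psi$ supported in the interior of $K$ with $\int\psi=1$. Put $\Phi=\partial_{x_1}^n(\partial_t+\Delta)\psi$.

\subsection{A constraint on solutions with a fixed rate of growth}

Let $(u,p)$ be as in the statement, and let $u_1$ be the first component of $u$. By \eqref{eq.S}, for $y\in\R^3$,
\[
H(y):=\int u_1(x+y,t)\,(\partial_t+\Delta)\psi(x,t)\dd x\dd t
=-\int p(x+y,t)\,\partial_{x_1}\psi(x,t)\dd x\dd t.
\]
The function $H$ is harmonic because $\Delta p=0$. One of its two expressions shows that $|H(y)|\le C(1+|y|)^\rho$. By Liouville's theorem, $H$ is a polynomial of degree less than $n$. Therefore
\begin{equation}\label{constraint}
\int u_1\Phi=(-1)^n\,\partial_{y_1}^nH(0)=0.
\end{equation}

\subsection{A parasitic solution which violates the constraint}

Let $(v,q)$ be given by \eqref{para} with $h=\opRe\,(x_1+\ii x_2)^{n+1}$, and with $c(t)=t$ on an interval containing the time projection of $K$. Then $\partial_{x_1}^n(\partial_t-\Delta)v_1=(n+1)!$ in the interior of $K$. Integration by parts and \eqref{constraint} give
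\[
(n+1)!=\bigg|\int v_1\Phi\bigg|=\bigg|\int(v_1-u_1)\Phi\bigg|\le\|\Phi\|_{L^1(\R^4)}\,\|v-u\|_{C(K)}.
\]
Theorem \ref{thmb} follows with any positive $\ep<(n+1)!/\|\Phi\|_{L^1(\R^4)}$. \qed

\end{document}
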